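\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Unimodularity and Hamiltonization in the limit]{Unimodularity and Hamiltonization in the limit in nonholonomic mechanics}
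\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonholonomic mechanical systems, unimodularity, invariant volume forms, Hamiltonization, reducing multiplier, realization of constraints}
\subjclass[2020]{37J60, 70F25, 70G45, 37C40}

\begin{abstract}
We prove that, for an arbitrary potential, unimodularity is the only obstruction to approximating a nonholonomic system by Hamiltonian ones. A Chaplygin system with any number $k\geq 2$ of degrees of freedom is unimodular if and only if, after Chaplygin's change of time, almost all of its motions are limits of motions of mechanical Hamiltonian systems on its own reduced phase space, with the canonical symplectic form. This extends the reducing multiplier theorem, whose exact form fails for $k\geq 3$. For general linear constraints, unimodularity is equivalent to the existence of a realization by unconstrained mechanical systems on the same configuration space. Both results follow from a converse to Liouville's theorem for systems with quadratic gyroscopic forces.
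\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The equations of a mechanical system with linear nonholonomic constraints conserve energy, but in general they are not Hamiltonian. Two questions have guided the study of how far they are from being so. The first is whether the flow preserves a volume. The second, the \emph{Hamiltonization problem}, is whether the equations can be brought to Hamiltonian form, possibly after a reduction and a change of time. Liouville's theorem makes the first property a prerequisite for the second.

Fedorov, Garc\'ia-Naranjo and Marrero \cite{FGM} expressed the first question in terms of the \emph{unimodularity} of the linear almost Poisson structure of the system. Unimodularity is much weaker than Hamiltonization. The purpose of this paper is to show that it is nevertheless the exact condition for the system to be a limit of Hamiltonian systems.

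\medskip
{\bf The reducing multiplier for any number of degrees of freedom}

We first describe the result in coordinates, for a Chaplygin system with $k$ degrees of freedom. The reduced equations are
\begin{equation}\label{E:Chap}
\frac{dq^\alpha}{dt}=\frac{\partial H}{\partial p_\alpha},\qquad
\frac{dp_\alpha}{dt}=-\frac{\partial H}{\partial q^\alpha}-C_{\alpha\beta}^\gamma(q)\,p_\gamma\frac{\partial H}{\partial p_\beta},
\end{equation}
where $H$ is the sum of the kinetic and potential energies and $C_{\alpha\beta}^\gamma=-C_{\beta\alpha}^\gamma$. Chaplygin's method is to choose a positive function $N(q)$ and to put
\begin{equation}\label{E:Subst}
d\tau=N\,dt,\qquad \tilde p=Np .
\end{equation}
The transformed equations preserve the volume $dq\,d\tilde p$ if and only if
\begin{equation}\label{E:Unimod-local}
(k-1)\frac{\partial \log N}{\partial q^\alpha}+C_{\alpha\beta}^\beta=0\qquad\mbox{for all $\alpha$}.
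\end{equation}
The solvability of \eqref{E:Unimod-local} is the unimodularity of the system. If $k=2$, a solution makes the transformed equations canonical. This is the reducing multiplier theorem \cite{Chaplygin}. If $k\geq3$, the substitution only removes the trace of the tensor $C$, and in general a non-Hamiltonian force remains.

We shall prove that this remaining force can always be produced by a Riemannian metric with a fine microstructure. It is a sum of terms $df(v)\,Jv$, where $v$ is the velocity, $f$ is a function and $J$ is an infinitesimal rotation about the normal to the level sets of $f$. Such a term turns the velocity by an angle proportional to the change of $f$. To imitate it, we cut the shape space along many level sets of $f$, pack each cut with small discs, and glue each disc back with a slight twist. After smoothing, the metric is strongly curved near the rims of the discs, but almost every trajectory misses the rims and only feels the twists. It follows that \eqref{E:Unimod-local} is necessary and sufficient for the transformed system to be a limit of mechanical Hamiltonian systems.

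\medskip
{\bf Hamiltonization and realization of constraints}

Exact extensions of Chaplygin's theorem to $k\geq 3$ require further conditions on the tensor $C$; see \cite{CCLM,EKMR,FeJo,GNM}. The same is true of the exact description of nonholonomic motions as geodesics in \cite{BeMe}.

A second line of work derives the nonholonomic equations as a limit of unconstrained ones. Brendelev and Karapetyan did this with large viscous friction; see Eldering \cite{Eldering} for the history and a geometric proof. Kozlov \cite{Kozlov} showed that large masses in the forbidden directions lead instead to the vakonomic equations. Bloch and Rojo \cite{BlRo} used a coupling to a field with infinitely many degrees of freedom. Jagla, Bloch and Rojo \cite{JBR} have recently asked whether nonholonomic constraints can be obtained from holonomic Lagrangian systems. They also showed, for the Chaplygin sleigh, that an ideal constraint conflicts with thermal equilibrium.

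Our construction draws on two older ideas. The first is that symplectic rigidity disappears under convergence in measure, which goes back to Katok \cite{Katok}. That work approximates maps; here a whole flow has to be approximated by autonomous Hamiltonians of mechanical type. The second comes from the theory of defects. Our twisted discs are distortions in the sense of Volterra \cite{Volterra}. Kupferman and Maor \cite{KuMa} proved that dislocations on a surface give rise to a connection with torsion in the continuum limit, and Kleinert \cite{Kleinert} has argued that free particles in a medium with defects follow the autoparallels of such a connection.

\medskip
{\bf Contributions and outline of the paper}

In section \ref{S:Gyro} we introduce quadratic gyroscopic forces and our notion of convergence. Section \ref{S:Approx} contains the main result, Theorem \ref{T:Main}: a mechanical system with such a force is a limit of Hamiltonian systems if and only if it preserves the Liouville volume. In section \ref{S:Nonho} we deduce the following, for an arbitrary potential.
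\begin{enumerate}
\item[(i)] A Chaplygin system with $k\geq2$ degrees of freedom has a reducing multiplier in the limit if and only if it is unimodular (Theorem \ref{T:Chaplygin}). No variables are added and the symplectic form is the canonical one.
\item[(ii)] A system with general linear constraints can be realized by unconstrained mechanical systems on the same configuration space, for almost all initial conditions, if and only if it is unimodular (Theorem \ref{T:General}).
\item[(iii)] A system on a compact manifold with bracket generating constraints is a limit of such mechanical systems in thermal equilibrium if and only if it is unimodular (Theorem \ref{T:Gibbs}).
\end{enumerate}
Section \ref{S:Examples} treats examples, including all LR systems on compact groups.

Convergence is always on bounded time intervals and outside an exceptional set of initial conditions. This cannot be improved to locally uniform convergence in Theorem \ref{T:Main} unless the system is already Hamiltonian (Proposition \ref{P:Necessary}).

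\section{Gyroscopic forces and Liouville's theorem}\label{S:Gyro}

All manifolds are connected and all data are smooth. Volumes are understood as positive densities, so no orientation is needed. Flows are not assumed to be complete.

Let $(M,g)$ be a Riemannian manifold of dimension $d\geq 2$, with $g=\langle\cdot,\cdot\rangle$ and Levi-Civita connection $\nabla$, and let $V\in C^\infty(M)$. We use $g$ to identify $TM$ with $T^*M$. We denote by $\pi$ the projection onto $M$, by $\mu$ the Liouville volume, and by $H(v)=\frac12|v|^2+V$ the energy.

\begin{definition}
A \emph{gyroscopic force} is a fiber preserving map $F:TM\to TM$ that is homogeneous quadratic on each fiber and satisfies $\langle F(v),v\rangle=0$. Its \emph{trace} is the fiberwise divergence $\tr F=\partial F^i/\partial v^i$, which is a linear function of $v$.
\end{definition}

We write $X_F$ for the vector field on $TM$ defined by
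\begin{equation*}
\nabla_{\dot q}\dot q=-\grad V+F(\dot q).
\end{equation*}
Thus $X_0$ is the Hamiltonian vector field of $H$. The fields $X_F$ are exactly those that conserve $H$ and differ from $X_0$ by a vertical field that is quadratic on the fibers. We have $\dive_\mu X_F=\tr F$.

\begin{definition}\label{D:Limit}
A vector field on $T^*M$ with flow $\phi_t$ is the \emph{limit of the Hamiltonian systems} $H_n\in C^\infty(T^*M)$ if their canonical flows $\phi^n_t$ have the following property. For every $t>0$ and almost every $v$ in the domain of $\phi_t$, the point $\phi_t^n(v)$ is defined for large $n$ and tends to $\phi_t(v)$.
\end{definition}

The necessity statements of the paper rest on the next observation.

\begin{lemma}\label{L:Fatou}
Let $X$ be a vector field with flow $\phi_t$ on the total space of a vector bundle, and let $m$ be a volume such that $\dive_mX$ is linear on the fibers. Suppose that
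\begin{equation}\label{E:Sub}
\int G\circ\phi_t\,dm\leq\int G\,dm
\end{equation}
for all $t>0$ and all compactly supported smooth $G\geq0$, the first integral being taken over the domain of $\phi_t$. Then $\dive_mX=0$.
\end{lemma}

\begin{proof}
Differentiation at $t=0$ gives $-\int G\,\dive_mX\,dm\leq0$. Hence $\dive_mX\geq0$, and a nonnegative linear function vanishes.
\end{proof}

\begin{proposition}\label{P:Necessary}
If $X_F$ is a limit of Hamiltonian systems, then $\tr F=0$. If, in addition, every point has a neighborhood on which $\phi_t^n\to\phi_t$ uniformly for each sufficiently small $t>0$, then $F=0$.
\end{proposition}

\begin{proof}
By Liouville's theorem, $\int G\circ\phi^n_t\,d\mu\leq\int G\,d\mu$. Fatou's lemma gives \eqref{E:Sub}, so $\tr F=0$.

For the second statement we use the theorem of Eliashberg and Gromov: a smooth locally uniform limit of symplectic embeddings is symplectic \cite[Section 2.2]{HoZe}. It implies that $X_F$ preserves the symplectic form, so the 1-form $F_i(q,p)\,dq^i$ is closed. Then $F$ does not depend on $p$ and, being quadratic, it is zero.
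\end{proof}

\medskip
{\bf Decomposition of trace-free forces}

Let $\ell$ be a vector and $J$ a skew-symmetric endomorphism of a Euclidean space, with $J\ell=0$. The map $v\mapsto\langle\ell,v\rangle Jv$ is orthogonal to $v$ and has divergence $\langle \ell,Jv\rangle=0$. We call it an \emph{elementary force}.

\begin{lemma}\label{L:Span}
The elementary forces span the space of trace-free gyroscopic forces on a Euclidean space of dimension $d\geq2$.
\end{lemma}

\begin{proof}
In an orthonormal basis write $F(v)_i=F_{ijk}v_jv_k$ with $F_{ijk}=F_{ikj}$. The conditions on $F$ are
\begin{equation}\label{E:Cyclic}
F_{ijk}+F_{jki}+F_{kij}=0,\qquad \sum_jF_{jji}=0,
\end{equation}
and they imply $\sum_jF_{ijj}=0$. Suppose that the tensor $F$ is orthogonal to all elementary forces, and put $T_{ijk}=F_{ijk}-F_{jik}$. Taking $J=a\wedge b$ we see that $T(a,b,\ell)=0$ whenever $a$ and $b$ are orthogonal to $\ell$.

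For distinct $i,j,k$ this gives $T_{ijk}=0$. The choice $a=e_i$, $b=e_j-e_k$, $\ell=e_j+e_k$ then gives $T_{ijj}=T_{ikk}$. Since $T_{iii}=0$ and $\sum_jT_{ijj}=0$, all $T_{ijj}$ vanish. By skew-symmetry in the first two indices, $T=0$. So $F$ is totally symmetric, and \eqref{E:Cyclic} shows that $F=0$.
\end{proof}

\begin{corollary}\label{C:Decomp}
Let $F$ be a trace-free gyroscopic force on $M$ and let $K_1\subset M$ be compact. There are finitely many closed coordinate boxes $B_j$, with last coordinate $f_j$, and fields $J_j$ of skew-symmetric endomorphisms supported in the interior of $B_j$, such that
\begin{equation}\label{E:Decomp}
J_j\grad f_j=0,\qquad F(v)=\sum_jdf_j(v)\,J_jv\quad\mbox{over $K_1$}.
\end{equation}
\end{corollary}

\begin{proof}
The trace-free gyroscopic forces form a vector bundle over $M$. At a point $q$, choose a basis of its fiber made of elementary forces $(\ell_j,J_j)$. Choose functions $f_j$ with $\grad f_j(q)=\ell_j$. Extend $J_j$ to a skew-symmetric field, and compose it on both sides with the orthogonal projection onto $\ker df_j$. The forces $df_j(v)J_jv$ then form a local frame near $q$, and each $f_j$ is the last coordinate of a chart around $q$. Expand $F$ in these frames and use a partition of unity, absorbing the coefficients into the $J_j$.
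\end{proof}

\section{A converse to Liouville's theorem}\label{S:Approx}

We can now state the main result.

\begin{theorem}\label{T:Main}
Let $F$ be a gyroscopic force on $(M,g)$ and let $V$ be any potential. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X_F$ preserves the Liouville volume, that is, $\tr F=0$.
\item[(ii)] $X_F$ is a limit of Hamiltonian systems.
\item[(iii)] $X_F$ is the limit of Hamiltonian systems $H_n=\frac12|p|^2_{g_n}+V$, where $g_n$ is a Riemannian metric that has the same volume element as $g$ and equals $g$ outside a compact set of volume less than $2^{-n}$.
\end{enumerate}
In {\em (iii)} the metrics can be chosen so that, for almost every $v$, the curves $\pi\phi_t^n(v)$ converge to $\pi\phi_t(v)$ uniformly on each interval $[0,T]$ on which $\phi_t(v)$ is defined.
\end{theorem}

It is a consequence of the following statement, in which distances refer to arbitrary fixed Riemannian metrics on $M$ and $TM$.

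\begin{proposition}\label{P:Approx}
Let $\tr F=0$, let $\K\subset TM$ be compact and let $T,\alpha>0$. There are a compact set $L\subset M$ of volume less than $\alpha$, a metric $g'$ that equals $g$ outside $L$ and has the same volume element, and a set $\B\subset\K$ with $\mu(\B)<\alpha$, such that the flow $\phi'_t$ of $H'=\frac12|p|_{g'}^2+V$ has the following properties.
\begin{enumerate}
\item[(a)] No point of $\K\setminus\B$ lies over $L$. For each $t$, the set of $v\in\K\setminus\B$ with $\pi\phi'_t(v)\in L$ has measure less than $\alpha$.
\item[(b)] Let $v\in\K\setminus\B$ and $t\leq T$, and suppose that $\phi_s(v)\in\K$ for $0\leq s\leq t$. Then $\phi_t'(v)$ is defined and $\dist(\pi\phi'_t(v),\pi\phi_t(v))<\alpha$. If $\pi\phi'_t(v)\notin L$, then also $\dist(\phi'_t(v),\phi_t(v))<\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{P:Necessary}. Assume (i). Take increasing compact sets $\K_n$ whose interiors exhaust $TM$, and apply Proposition \ref{P:Approx} with $\K=\K_n$, $T=n$ and $\alpha=2^{-n}$. By the Borel--Cantelli lemma, almost every $v$ belongs to only finitely many of the sets $\B_n$, which gives the last statement. For fixed $t$, the same lemma and (a) show that, for almost every $v$, the relation $\pi\phi_t^n(v)\in L_n$ holds for only finitely many $n$. Now (b) gives (iii).
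\end{proof}

The rest of this section is the proof of Proposition \ref{P:Approx}. Let $K_1$ be a compact neighborhood of $\pi(\K)$ and fix a decomposition \eqref{E:Decomp}. Put $E_0=\max_\K H$ and
\begin{equation*}
\Sc=\Big\{v\in TM:\ \pi(v)\in K_1\cup\bigcup_jB_j,\quad H(v)\leq E_0\Big\}.
\end{equation*}
This is a compact set containing $\K$. We shall choose three small parameters in the order $\eps$, $\rho$, $\delta$. The constants $C$, and those implicit in $O(\cdot)$, do not depend on them.

\subsection{Construction of the metric}

{\bf Walls.} The \emph{walls of the $j$-th family} are the level sets of $f_j$ in $B_j$ whose values lie in $c_j+\eps\mathbb Z$. Their total area is at most $C/\eps$. We choose the numbers $c_j$, one after another, so that no wall is a face of its box and walls of different families meet in sets of zero area. This excludes only countably many values of $c_j$, because a hypersurface of finite area meets only countably many level sets of $f_j$ in positive area.

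\medskip
{\bf Discs.} In each wall $\Sigma$, the interior points that lie on no other wall form an open set of full area. By Vitali's covering theorem, this set contains finitely many disjoint closed geodesic balls of $\Sigma$, of radii at most $\rho$, that cover all but a fraction $\eps^2$ of the area of $\Sigma$. We call them \emph{discs}.

\medskip
{\bf Layers.} Consider a disc of the $j$-th family with center $q_0$ and radius $r$. Let $x\in\R^{d-1}$ be normal coordinates on $\Sigma$ centered at $q_0$, and let $z$ be the signed distance to $\Sigma$, increasing with $f_j$. In the corresponding Fermi coordinates $g=dz^2+h_z(x)$, with $h_0(0)$ the identity matrix. Writing $p$ for the momentum conjugate to $x$, we have
\begin{equation*}
H=\tfrac12p_z^2+U(x,z,p),\qquad U=\tfrac12h_z^{-1}(p,p)+V.
\end{equation*}
The \emph{layer} of the disc is the set $\{|x|\leq r,\ |z|\leq\delta\}$. Its boundary consists of two \emph{faces} $z=\pm\delta$ and a \emph{side} $|x|=r$. For small $\rho$ and $\delta$ the layers are pairwise disjoint and have diameter at most $\eps^2$, and each lies in its box and meets no wall but its own. Let $L$ be their union.

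Since $J_j\grad f_j=0$, the restriction of $\eps J_j(q_0)$ to $T_{q_0}\Sigma$ is a skew-symmetric matrix $\Lambda$. Let $\chi(x)$ be supported in $|x|<r$ and equal to $1$ for $|x|\leq(1-\eps^2/2)r$, and put $Y(x)=\chi(x)\Lambda x$. Let $\psi$ be supported in $(-1,1)$ with integral $1$. In the layer we define
\begin{equation}\label{E:Layer}
H'=\frac12\Big(p_z+\frac1\delta\,\psi\Big(\frac z\delta\Big)\,p\cdot Y(x)\Big)^2+U(x,z,p),
\end{equation}
and outside $L$ we put $H'=H$. In other words, the unit normal $\partial_z$ is replaced by $\partial_z+\delta^{-1}\psi Y$. So $H'=\frac12|p|^2_{g'}+V$ for a smooth metric $g'$. It has the same volume element as $g$ and equals $g$ near the boundary of each layer.

A state $v\in\Sc$ over a face is called \emph{regular} if $|x|\leq(1-\eps^2)r$ and $|\dot z|\geq\eps$.

\begin{lemma}\label{L:Passage}
If $\rho$, and then $\delta$, are small enough, the following holds. A motion of $H'$ that enters a layer of the $j$-th family at a regular state $v$ leaves it through the opposite face, after a time at most $\eps^2$, at a state $v^+$ with
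\begin{equation*}
\dist\big(v^+,\exp(\pm\eps J_j)v\big)\leq\eps^2 .
\end{equation*}
The sign is that of $\dot z$.
\end{lemma}

\begin{proof}
Hamilton's equations for \eqref{E:Layer} give $\dot z=p_z+\delta^{-1}\psi\,p\cdot Y$ and
\begin{equation*}
\dot x=\frac{\dot z}{\delta}\,\psi\,Y+\frac{\partial U}{\partial p},\qquad
\dot p=-\frac{\dot z}{\delta}\,\psi\,(DY)^Tp-\frac{\partial U}{\partial x}.
\end{equation*}
Let $(x_0,p_0,\dot z_0)$ be the entrance data and let $E=H(v)$. As long as $\dot z\neq0$ we can use $s=z/\delta$ as the independent variable:
\begin{equation}\label{E:Rescaled}
\frac{dx}{ds}=\psi(s)Y+\frac{\delta}{\dot z}\frac{\partial U}{\partial p},\qquad
\frac{dp}{ds}=-\psi(s)(DY)^Tp-\frac{\delta}{\dot z}\frac{\partial U}{\partial x},
\end{equation}
where $\dot z=\pm\sqrt{2(E-U(x,\delta s,p))}$.

For $\delta=0$ the solution is
\begin{equation*}
x(s)=e^{a(s)\Lambda}x_0,\qquad p(s)=e^{a(s)\Lambda}p_0,\qquad a(s)=\int_{\mp1}^s\psi .
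\end{equation*}
Indeed, $|x|$ is constant along this curve, so it stays in the interior of the region where $\chi=1$, and $-\Lambda^T=\Lambda$. Since $|p|$ is also constant and $U(x,0,p)=\frac12|p|^2+V(q_0)+O(\rho)$, we have $\dot z^2=\dot z_0^2+O(\rho)$. For small $\rho$ this is at least $\eps^2/2$.

Near these solutions, \eqref{E:Rescaled} depends smoothly on $\delta$. The entrance data range over a compact set and there are finitely many discs. So, for small $\delta$, the solution exists for $|s|\leq1$, stays in $|x|<r$ and satisfies $|\dot z|\geq\eps/2$. The passage takes a time at most $4\delta/\eps$. Up to errors that tend to zero with $\delta$, the exit data are
\begin{equation*}
x=e^{\pm\Lambda}x_0,\qquad p=e^{\pm\Lambda}p_0,\qquad \dot z=\dot z_0+O(\rho/\eps).
\end{equation*}
On the other hand, $\exp(\pm\eps J_j)v$ has the data $(x_0,e^{\pm\Lambda}p_0,\dot z_0)$ up to $O(\rho+\delta)$, because $J_j(q_0)$ annihilates the normal to $\Sigma$. Since $|x_0|\leq\rho$, the lemma follows.
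\end{proof}

\subsection{The exceptional initial conditions}

Let $\B$ be the set of $v\in\K$ that lie over $L$, or whose motion under $H'$ does one of the following during $[0,T]$:
\begin{enumerate}
\item[{\bf E1.}] It meets a wall outside the interiors of the discs.
\item[{\bf E2.}] It meets the side of a layer.
\item[{\bf E3.}] It meets a face at a state that is not regular.
\item[{\bf E4.}] It meets the faces more than $\eps^{-3/2}$ times.
\end{enumerate}

\begin{lemma}\label{L:Bad}
For small $\delta$ we have $\mu(\B)\leq C\eps^{1/2}$. Moreover, for each $t$, the set of $v\in\K\setminus\B$ with $\pi\phi'_t(v)\in L$ has measure at most $C\vol(L)$.
\end{lemma}

\begin{proof}
With the discs fixed, the volume of $L$ and the total area of the sides tend to zero with $\delta$. We take both to be at most $\eps$. The states of $\K$ over $L$ then have measure at most $C\eps$.

A motion that starts in $\K$ but not over $L$ has $H'\leq E_0$. Near the hypersurfaces in E1--E4 we have $H'=H$, so the motion can only meet them at states of $\Sc$. By Lemma \ref{L:Flux} in the Appendix, the $\mu$-integral of the number of visits to a set of such states is at most $T$ times its flux. Since speeds are bounded on $\Sc$, the flux over a piece of hypersurface is at most $C$ times its area.

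The area in E1 is at most $\eps^2\cdot C/\eps$, and the area in E2 is at most $\eps$. The faces have total area at most $C/\eps$. The annuli $|x|>(1-\eps^2)r$ make up a fraction at most $C\eps^2$ of it, and the states with $|\dot z|<\eps$ have flux at most $C\eps^2$ per unit area. Hence each of E1--E3 defines a set of measure at most $C\eps$. The integral of the number of visits to the faces is at most $C/\eps$, so E4 defines a set of measure at most $C\eps^{1/2}$.

Finally, $\phi'_t$ preserves $\mu$. The part of $\{H'\leq E_0\}$ over $L$ has measure at most $C\vol(L)$, because $g'$ and $g$ have the same volume element.
\end{proof}

\subsection{Convergence of the remaining motions}

Let $v\in\K\setminus\B$, and let $t_0\leq T$ be such that $\phi_t(v)\in\K$ for $0\leq t\leq t_0$. Let $I$ be the largest subinterval of $[0,t_0]$ that contains $0$ and on which $v(t)=\phi'_t(v)$ is defined and lies over $K_1$.

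On $I$, the curve $v(t)$ consists of \emph{free arcs}, which follow $X_0$ and meet no wall, separated by at most $\eps^{-3/2}$ \emph{passages} as in Lemma \ref{L:Passage}. Let $\tilde v(t)$ be equal to $v(t)$ on the free arcs and to the entrance state during each passage. Then $\tilde v(t)\in\Sc$.

Fix a smooth embedding $G$ of $TM$ in a Euclidean space. As in homogenization theory, we add a corrector to $G$. Define
\begin{equation*}
b_j(v)=\frac{d}{ds}\Big|_{s=0}G\big(\exp(sJ_j)v\big),\qquad
r_j=f_j-c_j-\eps\Big\lfloor\frac{f_j-c_j}{\eps}\Big\rfloor,\qquad
G_\eps=G+\sum_jr_jb_j .
\end{equation*}
Here $0\leq r_j<\eps$ on $B_j$. The product $r_jb_j$, extended by zero outside $B_j$, is smooth away from the walls of the $j$-th family. Clearly $G_\eps=G+O(\eps)$ on $\Sc$.

\medskip
{\bf Free arcs.} Away from the walls $X_0r_j=df_j(v)$. So, by \eqref{E:Decomp},
\begin{equation}\label{E:Free}
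X_0G_\eps=X_0G+\sum_jdf_j(v)\,b_j+\sum_jr_j\,X_0b_j=X_FG+O(\eps).
\end{equation}

\medskip
{\bf Passages.} Consider a passage through a layer of the $j$-th family, with sign $\pm$. By Lemma \ref{L:Passage}, the function $G$ changes by $\pm\eps b_j+O(\eps^2)$, where $b_j$ is evaluated at the entrance, and each $b_i$ changes by $O(\eps)$.

The function $r_j$ equals $\eps+O(\eps^2)$ on the face $z=-\delta$ and $O(\eps^2)$ on the face $z=\delta$. Hence $r_jb_j$ changes by $\mp\eps b_j+O(\eps^2)$.

For $i\neq j$, either the layer misses the support of $J_i$ or, for small $\eps$, it lies in $B_i$. In the second case it meets no wall of the $i$-th family, so $r_i$ changes by $O(\eps^2)$. In both cases $r_ib_i$ changes by $O(\eps^2)$.

The terms of order $\eps$ therefore cancel, and $G_\eps$ changes by $O(\eps^2)$ in each passage.

\medskip
{\bf Conclusion of the proof.} There are at most $\eps^{-3/2}$ passages, each of duration at most $\eps^2$. Adding their contributions to the integral of \eqref{E:Free} we obtain
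\begin{equation*}
G(\tilde v(t))=G(v)+\int_0^t(X_FG)(\tilde v(s))\,ds+O(\eps^{1/2}),\qquad t\in I.
\end{equation*}
The curve $\phi_t(v)$ satisfies the same identity without the error term. On the compact set $\Sc$, the embedding $G$ is bi-Lipschitz and $X_FG$ is Lipschitz. Gronwall's inequality gives
\begin{equation*}
\dist(\tilde v(t),\phi_t(v))\leq C\eps^{1/2},\qquad t\in I.
\end{equation*}
Since the layers have diameter at most $\eps^2$, also $\dist(\pi v(t),\pi\phi_t(v))\leq C\eps^{1/2}$.

For small $\eps$, this keeps $\pi v(t)$ in a compact subset of the interior of $K_1$. By conservation of $H'$ the motion cannot cease to exist there, so $I=[0,t_0]$. Together with Lemma \ref{L:Bad}, this proves Proposition \ref{P:Approx} once $\eps$ is small enough. \qed

\section{Unimodular nonholonomic systems as limits of Hamiltonian systems}\label{S:Nonho}

\subsection{Unimodularity and basic volumes}\label{SS:Unimod}

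A nonholonomic system consists of a Riemannian manifold $(Q,g)$, a potential $V$ and a constraint distribution $D\subset TQ$ of constant rank. Let $P$ and $P^\perp$ be the orthogonal projections onto $D$ and $D^\perp$. The Lagrange--d'Alembert equations are
\begin{equation}\label{E:LdA}
\dot q=u\in D,\qquad P\nabla_{\dot q}u=-P\grad V .
\end{equation}
Identifying $D$ with $D^*$, they define the vector field $X_H$ of the energy $H=\frac12|u|^2+V$ with respect to a linear almost Poisson structure. In the presence of a symmetry group $G$ acting freely and properly, there is a similar structure on $D^*/G$.

We recall what we need from \cite[Section 3]{FGM}; it applies to both structures. A volume $\Phi$ on the bundle is \emph{basic} if it is invariant under translations along the fibers. The \emph{modular vector field} is defined by $\mathcal M_\Phi(f)=\dive_\Phi X_f$. If $\Phi$ is basic, then $\mathcal M_\Phi$ is vertical and constant on each fiber, so it is the vertical lift of a section $\theta_\Phi$. The structure is \emph{unimodular} if and only if $\theta_\Phi=0$ for some basic $\Phi$. Since
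\begin{equation*}
\dive_\Phi X_H=\mathcal M_\Phi(H)=\theta_\Phi(u),
\end{equation*}
for any potential the system is unimodular if and only if it preserves a basic volume. The main theorem of \cite{FGM} states that, for $V=0$, this is also equivalent to preserving any smooth volume.

\subsection{Chaplygin systems}

Suppose that $G$ preserves $g$, $D$ and $V$, and that $D$ is complementary to the orbits. Then $D^*/G=T^*\widehat Q$, where $\widehat Q=Q/G$ carries an induced metric $\hat g$, and the reduced vector field $X$ is given by \eqref{E:Chap}; see \cite{CCLM,FGM}. For a positive function $N$ on $\widehat Q$, let $X^N$ be the vector field on $T^*\widehat Q$ obtained from $X$ by the substitution \eqref{E:Subst}.

\begin{theorem}\label{T:Chaplygin}
Consider a Chaplygin system with $k=\dim\widehat Q\geq2$ and any invariant potential $V$. For a positive function $N$ on $\widehat Q$ the following conditions are equivalent:
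\begin{enumerate}
\item[(i)] The reduced flow preserves the volume $N^{k-1}dq\,dp$.
\item[(ii)] $X^N$ is a limit of Hamiltonian systems on $T^*\widehat Q$.
\item[(iii)] $X^N$ is the limit of Hamiltonian systems $\frac12|\tilde p|_{g_n}^2+V$, where the metric $g_n$ on $\widehat Q$ equals $N^2\hat g$ outside a set of volume less than $2^{-n}$.
\end{enumerate}
Such a function $N$ exists if and only if the reduced almost Poisson structure is unimodular.
\end{theorem}

\begin{proof}
In the new variables the energy is $\tilde H=\frac12N^{-2}|\tilde p|_{\hat g}^2+V$, which is the mechanical Hamiltonian of the metric $N^2\hat g$. From \eqref{E:Chap} and \eqref{E:Subst},
\begin{equation*}
\frac{dq}{d\tau}=\frac{\partial\tilde H}{\partial\tilde p},\qquad
\frac{d\tilde p}{d\tau}=-\frac{\partial V}{\partial q}+\mbox{terms quadratic in $\tilde p$},
\end{equation*}
and $\tilde H$ is conserved. Hence $X^N=X_F$ for a gyroscopic force $F$ on $(\widehat Q,N^2\hat g)$.

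The field $X/N$ preserves $dq\,d\tilde p=N^kdq\,dp$ if and only if $X$ preserves $N^{k-1}dq\,dp$. So (i) says that $\tr F=0$, and Theorem \ref{T:Main} applies. Since $k\geq2$, every basic volume has the form $N^{k-1}dq\,dp$, which gives the last statement.
\end{proof}

For $k=2$ there are no nonzero elementary forces. Lemma \ref{L:Span} then gives $F=0$, and we recover Chaplygin's theorem.

Combining Theorem \ref{T:Chaplygin} with the main theorem of \cite{FGM} we obtain:

\begin{corollary}
A purely kinetic Chaplygin system with $k\geq2$ has a smooth invariant volume if and only if, for some $N$, the field $X^N$ is a limit of geodesic flows of Riemannian metrics on the shape space.
\end{corollary}

\subsection{General linear constraints}

We now make no assumption of symmetry. Let $d=\dim Q\geq2$, let $c\geq1$ be the corank of $D$, and let $\phi_t$ be the flow of \eqref{E:LdA}. The basic volumes on $D$ are the products $\nu\,du$ of a volume $\nu$ on $Q$ and the Euclidean volume of the fibers.

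Any Riemannian metric on $Q$ can be written as $g_n=\langle A_n^{-1}\cdot,A_n^{-1}\cdot\rangle$, with $A_n$ symmetric and positive definite. The vector $A_n\xi$ has kinetic energy $\frac12|\xi|^2$ for $g_n$. So $\xi\in TQ$ labels the initial velocities in such a way that the energy does not depend on $n$. Let $v_n(t,\xi)\in TQ$ be the state at time $t$ of the \emph{unconstrained} system with Lagrangian $\frac12g_n(\dot q,\dot q)-V$ and initial velocity $A_n\xi$.

\begin{definition}
The metrics $g_n$ form a \emph{Hamiltonian realization} of the nonholonomic system, with volume $\nu$, if:
\begin{enumerate}
\item[{\bf R1.}] The volume element of each $g_n$ is a constant multiple of $\nu$.
\item[{\bf R2.}] For every $t\geq0$ and almost every $\xi\in TQ$ such that $\phi_t(P\xi)$ is defined, $v_n(t,\xi)\to\phi_t(P\xi)$.
\end{enumerate}
\end{definition}

For $t=0$, condition R2 says that $A_n\to P$ almost everywhere. Thus the Hamiltonians $\frac12|A_np|^2+V$ converge almost everywhere to the nonholonomic Hamiltonian $\frac12|Pp|^2+V$.

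\begin{theorem}\label{T:General}
For any potential, a nonholonomic system has a Hamiltonian realization with volume $\nu$ if and only if it preserves $\nu\,du$. In particular, it has a Hamiltonian realization if and only if it is unimodular.
\end{theorem}

\begin{proof}
\emph{Necessity.} In terms of $\xi$, the Liouville volume of the $n$-th system is $\vol_{g_n}d\xi$ and its energy is $\frac12|\xi|^2+V$. By R1, all these systems preserve the measure
\begin{equation*}
m=e^{-|\xi|^2/2-V}\,\nu\,d\xi .
\end{equation*}
Hence, for a compactly supported smooth function $G\geq0$ on $TQ$,
\begin{equation*}
\int G(v_n(t,\xi))\,dm\leq\int G(A_n\xi)\,dm .
\end{equation*}
Apply Fatou's lemma on the left and dominated convergence on the right. This gives $\int G(\phi_t(P\xi))\,dm\leq\int G(P\xi)\,dm$. The image of $m$ under $P$ is a constant multiple of $e^{-H}\nu\,du$. Since $H$ is conserved, the divergence of $X_H$ with respect to this volume is $\theta_{\nu\,du}$, and it vanishes by Lemma \ref{L:Fatou}.

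\smallskip
\emph{Sufficiency.} Write $\nu=N^c\vol_g$ and $\theta=\theta_{\nu\,du}$. For later use we do not yet assume that $\theta=0$. Put
\begin{equation*}
I_n=P+\frac1{nN}P^\perp,\qquad \bar g_n=\langle I_n^{-1}\cdot,I_n^{-1}\cdot\rangle .
\end{equation*}
The metric $\bar g_n$ has large masses in the forbidden directions, as in \cite{Kozlov}, and its volume element is $n^c\nu$. Let $\bar\nabla=P\nabla P+P^\perp\nabla P^\perp$. This connection preserves $g$, $D$ and $D^\perp$. We write $\xi=u+w$ with $u\in D$ and $w\in D^\perp$.

Consider first the system
\begin{equation*}
\dot q=I_n\xi,\qquad\bar\nabla_{\dot q}\xi=-I_n\grad V .
\end{equation*}
It conserves $\frac12|\xi|^2+V$. By Lemma \ref{L:Div} in the Appendix, its divergence with respect to $\nu\,d\xi$ is $\theta(u)+\eta(\xi)/n$, where $\eta$ is a 1-form on $Q$ that does not depend on $n$. We correct it to the vector field $Z_n$ given by $\dot q=I_n\xi$ and
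\begin{equation}\label{E:Zn}
\bar\nabla_{\dot q}\xi=-I_n\grad V+\frac{|w|^2\theta^\sharp-\theta(u)w}{c}+\frac{|\xi|^2\eta^\sharp-\eta(\xi)\xi}{n(d-1)},
\end{equation}
where $\theta^\sharp\in D$ and $\eta^\sharp$ are the vectors dual to $\theta$ and $\eta$. The two new terms are orthogonal to $\xi$, and their fiberwise divergences are $-\theta(u)$ and $-\eta(\xi)/n$. So $Z_n$ preserves both the energy and $\nu\,d\xi$.

In the variable $v=I_n\xi$, the field $Z_n$ is a second order equation. Its force is $-I_n^2\grad V=-\grad_{\bar g_n}V$ plus quadratic terms. It is therefore of the form $X_{F_n}$ for a trace-free gyroscopic force $F_n$ on $(Q,\bar g_n)$.

As $n\to\infty$, the fields $Z_n$ converge smoothly on compact sets to the field $Z_\infty$ given by
\begin{equation}\label{E:Zinfty}
\dot q=u,\qquad \bar\nabla_{\dot q}u=-P\grad V+\frac{|w|^2}{c}\,\theta^\sharp,\qquad \bar\nabla_{\dot q}w=-\frac{\theta(u)}{c}\,w .
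\end{equation}
Take increasing compact sets $\K_n$ whose interiors exhaust $TQ$. Apply Proposition \ref{P:Approx} to $F_n$, with $\K=I_n\K_n$ and $T=n$. We choose $\alpha$ so small that its bounds on distances and measures are less than $2^{-n}$ in the variable $\xi$. Let $g_n$ be the resulting metric. It satisfies R1, and $A_n=I_n$ outside $L_n$.

Fix $t\geq0$. By the Borel--Cantelli lemma and the continuous dependence of solutions on the vector field, for almost every $\xi$ whose solution $\xi_\infty$ of \eqref{E:Zinfty} is defined up to time $t$ we have $I_n^{-1}v_n(t,\xi)\to\xi_\infty(t)$. Since $I_n\to P$,
\begin{equation}\label{E:Limit}
v_n(t,\xi)\longrightarrow P\xi_\infty(t).
\end{equation}
If $\theta=0$, then \eqref{E:Zinfty} consists of \eqref{E:LdA} and the parallel transport of $w$. Hence $\xi_\infty(t)$ is defined whenever $\phi_t(P\xi)$ is, and $P\xi_\infty(t)=\phi_t(P\xi)$. This is R2.
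\end{proof}

\begin{remark}
The limit \eqref{E:Limit} also holds for systems that are not unimodular, and it gives the modular vector field a mechanical meaning. With $\Phi=\nu\,du$, equations \eqref{E:Zinfty} say that $u$ follows the vector field
\begin{equation*}
X_H+\frac{|w|^2}{c}\,\mathcal M_\Phi .
\end{equation*}
So $\mathcal M_\Phi$ is a force, whose strength is proportional to the energy $\frac12|w|^2$ stored in the forbidden directions. Moreover $\frac{d}{dt}\log|w|^c=-\theta(u)$. This energy grows precisely when the nonholonomic field contracts volume.
\end{remark}

\medskip
{\bf Realization in thermal equilibrium}

For completely nonholonomic constraints on a compact manifold, the obstruction persists without condition R1. Given any metrics $g_n$, let $m_n$ be the Gibbs measure of the $n$-th system, that is, the probability measure proportional to $e^{-|\xi|^2/2-V}\vol_{g_n}d\xi$.

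\begin{theorem}\label{T:Gibbs}
Let $Q$ be compact and let $D$ be bracket generating. For any potential, the system is unimodular if and only if there are metrics $g_n$ on $Q$ such that, for every $t\geq0$,
\begin{equation*}
\dist\big(v_n(t,\xi),\phi_t(P\xi)\big)\longrightarrow0\qquad\mbox{in $m_n$-probability}.
\end{equation*}
\end{theorem}

\begin{proof}
For a Hamiltonian realization, $m_n$ does not depend on $n$ and the convergence follows from R2.

Conversely, pass to a subsequence along which the normalized volumes of the $g_n$ converge weakly to a probability measure $\lambda$ on $Q$. Then $P_*m_n$ converges weakly to a probability measure $m$ proportional to $e^{-H}\lambda\,du$. For a compactly supported continuous function $G$ on $TQ$, the integral $\int G(v_n(t,\xi))\,dm_n$ does not depend on $t$. Passing to the limit shows that $m$ is invariant under $\phi_t$.

Let $Y$ be a section of $D$. By \eqref{E:LdA},
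\begin{equation*}
X_H\langle Y,u\rangle=\langle\nabla_uY,u\rangle-Y(V).
\end{equation*}
The $m$-integral of this function vanishes; conservation of energy justifies the differentiation under the integral. Integrating over the fibers we find $\int\dive_D(e^{-V}Y)\,d\lambda=0$, where $\dive_DY=\sum_i\langle\nabla_{e_i}Y,e_i\rangle$ for an orthonormal frame $e_i$ of $D$.

Let $\theta$ be the section associated with $\vol_gdu$. By Lemma \ref{L:Div}, $\dive_DY=\dive Y-\theta(Y)$. Write $\lambda=h\vol_g$, with $h$ a distribution. Since $Y$ is arbitrary, we obtain
\begin{equation}\label{E:h}
Y(h)=-\theta(Y)\,h\qquad\mbox{for every section $Y$ of $D$}.
\end{equation}
The vector fields $Y$ for which $Y(h)$ is a smooth multiple of $h$ form a $C^\infty(Q)$-module that is closed under brackets. It therefore contains all vector fields, and locally $\partial_ih=a_ih$ with $a_i$ smooth. Iteration in Sobolev spaces shows that $h$ is smooth. By uniqueness for linear differential equations along curves, $h$ vanishes nowhere, so it is positive. Now \eqref{E:h} says that $X_H$ preserves the basic volume $h\vol_gdu$.
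\end{proof}

Because $m_n$ is invariant, the approximation holds with the same probability on every time window $[s,s+t]$, however large $s$ is.

\medskip
{\bf Systems with symmetry}

Unimodularity is usually verified after reduction. The next lemma allows us to use such computations in Theorem \ref{T:General}.

\begin{lemma}\label{L:Sym}
Let a connected unimodular Lie group $G$ act freely and properly on $Q$, preserving $g$ and $D$. If the structure on $D^*/G$ is unimodular, so is the structure on $D^*$. The converse holds if $D$ is bracket generating and every continuous homomorphism $G\to\R$ is zero.
\end{lemma}

\begin{proof}
We may take $V=0$. Since $G$ is unimodular, contraction with the infinitesimal generators of a basis of its Lie algebra identifies the $G$-invariant basic volumes on $D^*$ with the basic volumes on $D^*/G$. It preserves the divergence of $G$-invariant vector fields, which proves the first statement.

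Conversely, let $\Phi$ be a basic volume preserved by $X_H$. For $a\in G$ the volume $a^*\Phi=e^{\sigma_a}\Phi$ is also preserved, so $d\sigma_a$ annihilates $D$ and $\sigma_a$ is constant. The map $a\mapsto\sigma_a$ is a continuous homomorphism, hence zero. Thus $\Phi$ is $G$-invariant.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{A unimodular system without a reducing multiplier}

Consider a free particle of unit mass in $\R^4$ with the constraint
\begin{equation*}
\dot s=\dot x\cos z+\dot y\sin z .
\end{equation*}
Translations in $s$ make it a Chaplygin system with $k=3$. In terms of $a=\dot x\cos z+\dot y\sin z$ and $b=-\dot x\sin z+\dot y\cos z$, the reduced kinetic energy is $\frac12(2a^2+b^2+\dot z^2)$ and the equations are
\begin{equation*}
2\dot a=b\dot z,\qquad\dot b=-a\dot z,\qquad\ddot z=0 .
\end{equation*}
They preserve $dx\,dy\,dz\,da\,db\,d\dot z$, which is a constant multiple of the Liouville volume. By \eqref{E:Unimod-local}, the only possible multipliers are the constants. The geodesics of the reduced metric satisfy $\ddot z=ab$, so $F\neq0$ and no multiplier makes the system canonical.

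By Theorem \ref{T:Chaplygin}, the system is nevertheless a limit of geodesic flows on $\R^3$. By Proposition \ref{P:Necessary}, the convergence cannot be locally uniform.

\subsection{LR systems}

An LR system consists of a left invariant metric and a right invariant distribution on a Lie group, which we take to be compact. Its flow preserves a smooth volume \cite{VeVe,FeJo}, so it is unimodular.

The multidimensional Veselova system is an LR system on $SO(l)$ that is also a Chaplygin system over $S^{l-1}$. Fedorov and Jovanovi\'c \cite{FeJo} showed that its reduction has an invariant volume for every inertia operator, and they found a reducing multiplier for a special family of operators. Theorems \ref{T:Chaplygin} and \ref{T:General} need no such restriction.

\begin{theorem}
Every LR system on a compact Lie group, with any potential, has a Hamiltonian realization. For every $l\geq3$ and every inertia operator, the reduced Veselova system is, after a substitution \eqref{E:Subst}, a limit of geodesic flows on $S^{l-1}$.
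\end{theorem}

\subsection{Rolling balls}

The Chaplygin top is an inhomogeneous ball that rolls on a plane. Its distribution is bracket generating. Its symmetry group $SE(2)$ is unimodular and has no nonzero continuous homomorphism to $\R$, so both parts of Lemma \ref{L:Sym} apply. It is shown in \cite[Section 6]{FGM} that the reduced structure is unimodular exactly when the center of mass is at the geometric center or the ball is axially symmetric.

The same section treats a balanced ball that rolls on a circular cylinder. This is a Chaplygin system with $k=3$, and it is unimodular exactly when the three moments of inertia are equal. We conclude:

\begin{theorem}
With or without gravity, the Chaplygin top has a Hamiltonian realization if and only if its center of mass is at its geometric center or it is axially symmetric. For a balanced ball on a circular cylinder, some $X^N$ is a limit of Hamiltonian systems if and only if its three moments of inertia are equal.
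\end{theorem}

\section{Conclusions and future work}

We have shown that a basic invariant volume is all that a nonholonomic system needs in order to be a limit of mechanical Hamiltonian systems. The further conditions that appear in the Hamiltonization problem are detected by uniform convergence, but not by convergence almost everywhere.

Our metrics converge almost everywhere and have large distortion in the layers. We do not know whether the metrics in Theorem \ref{T:Main} can be made to converge uniformly. Nor do we know whether they can be left unchanged and the microstructure placed in the potential.

Systems with a potential or with affine constraints may preserve volumes that are not basic. It would be interesting to know whether such systems are limits of Hamiltonian systems of a more general type.

\appendix
\section{Flux and divergence on vector bundles}

The first lemma uses the notation of section \ref{S:Gyro}.

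\begin{lemma}\label{L:Flux}
Let $S\subset M$ be a hypersurface with unit normal $\mathbf n$, and let $H'\in C^\infty(T^*M)$ be equal to $H$ near $\pi^{-1}(S)$. For a Borel set $A\subset\pi^{-1}(S)$, let $\#_A(v)$ be the number of times $t\in[0,T]$ at which $\phi'_t(v)$ is defined and belongs to $A$. Then
\begin{equation*}
\int\#_A\,d\mu\leq T\int_A|\langle v,\mathbf n\rangle|\,dv\,dS .
\end{equation*}
The integral on the right is called the \emph{flux} of $A$.
\end{lemma}

\begin{proof}
Consider the map $(t,a)\mapsto\phi'_{-t}(a)$ on the part of $[0,T]\times\pi^{-1}(S)$ where it is defined. At $t=0$, its Jacobian with respect to $dt\,dv\,dS$ and $\mu$ is $|\langle a,\mathbf n\rangle|$. The Jacobian does not depend on $t$, since $\phi'_t$ preserves $\mu$. The number of preimages of $v$ with $a\in A$ is $\#_A(v)$, so the inequality follows from the area formula.
\end{proof}

\begin{lemma}\label{L:Div}
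Let $E\to Q$ be a Euclidean vector bundle with a metric connection $\bar\nabla$, let $I:E\to TQ$ be a bundle map, and let $b$ be a section of $E$. With respect to $\nu\,d\xi$, the divergence at $\xi\in E_q$ of the vector field
\begin{equation*}
\dot q=I\xi,\qquad\bar\nabla_{\dot q}\xi=b
\end{equation*}
equals $\dive_\nu(I\tilde\xi)(q)$. Here $\tilde\xi$ is any section through $\xi$ whose covariant derivative vanishes at $q$.
\end{lemma}

\begin{proof}
Use an orthonormal frame $e_A$ whose connection form $\omega$ vanishes at $q$. The equations become $\dot q=\xi^AIe_A$ and $\dot\xi=b-\omega(I\xi)\xi$. The second has zero fiberwise divergence over $q$, and the first contributes $\xi^A\dive_\nu(Ie_A)$.
\end{proof}

For $E=D$ and $I$ the inclusion, the lemma gives $\theta_{\nu\,du}(u)=\dive_\nu\tilde u$. If $\nu=\vol_g$, it follows that $\theta(Y)=\dive Y-\dive_DY$ for every section $Y$ of $D$. Indeed, both sides are tensorial in $Y$, and they agree at a point where $P\nabla Y=0$.

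For $E=TQ$ and $I=I_n$, the lemma gives the divergence $\theta_{\nu\,du}(u)+\eta(\xi)/n$ used in the proof of Theorem \ref{T:General}, with $\eta(\xi)=\dive_\nu(N^{-1}\tilde w)$.

\begin{thebibliography}{99}

\bibitem{BeMe} M. Belrhazi and T. Mestdag, Geodesic extensions of mechanical systems with nonholonomic constraints, arXiv:2404.11997.

\bibitem{BlRo} A. M. Bloch and A. G. Rojo, Quantization of a nonholonomic system, {\em Phys. Rev. Lett.} {\bf 101} (2008).

\bibitem{CCLM} F. Cantrijn, J. Cort\'es, M. de Le\'on and D. Mart\'in de Diego, On the geometry of generalized Chaplygin systems, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 132} (2002), 323--351.

\bibitem{Chaplygin} S. A. Chaplygin, On the theory of motion of nonholonomic systems. The reducing-multiplier theorem (1911), English translation in {\em Regul. Chaotic Dyn.} {\bf 13} (2008), 369--376.

\bibitem{EKMR} K. Ehlers, J. Koiller, R. Montgomery and P. M. Rios, Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization, in {\em The Breadth of Symplectic and Poisson Geometry}, Progr. Math. 232, Birkh\"auser, 2005, 75--120.

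\bibitem{Eldering} J. Eldering, Realizing nonholonomic dynamics as limit of friction forces, {\em Regul. Chaotic Dyn.} {\bf 21} (2016), 390--409; arXiv:1603.00369.

\bibitem{FGM} Y. N. Fedorov, L. C. Garc\'ia-Naranjo and J. C. Marrero, Unimodularity and preservation of volumes in nonholonomic mechanics, {\em J. Nonlinear Sci.} {\bf 25} (2015), 203--246; arXiv:1304.1788.

\bibitem{FeJo} Y. N. Fedorov and B. Jovanovi\'c, Nonholonomic LR systems as generalized Chaplygin systems with an invariant measure and flows on homogeneous spaces, {\em J. Nonlinear Sci.} {\bf 14} (2004), 341--381.

\bibitem{GNM} L. C. Garc\'ia-Naranjo and J. C. Marrero, The geometry of nonholonomic Chaplygin systems revisited, {\em Nonlinearity} {\bf 33} (2020), 1297--1341.

\bibitem{HoZe} H. Hofer and E. Zehnder, {\em Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{JBR} E. A. Jagla, A. M. Bloch and A. G. Rojo, Nonholonomic constraints at finite temperature, arXiv:2603.14424.

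\bibitem{Katok} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, {\em Math. USSR Izv.} {\bf 7} (1973), 535--571.

\bibitem{Kleinert} H. Kleinert, Nonholonomic mapping principle for classical and quantum mechanics in spaces with curvature and torsion, {\em Gen. Relativity Gravitation} {\bf 32} (2000), 769--839.

\bibitem{Kozlov} V. V. Kozlov, Realization of nonintegrable constraints in classical mechanics, {\em Soviet Phys. Dokl.} {\bf 28} (1983), 735--737.

\bibitem{KuMa} R. Kupferman and C. Maor, The emergence of torsion in the continuum limit of distributed edge-dislocations, {\em J. Geom. Mech.} {\bf 7} (2015), 361--387.

\bibitem{VeVe} A. P. Veselov and L. E. Veselova, Integrable nonholonomic systems on Lie groups, {\em Math. Notes} {\bf 44} (1988), 810--819.

\bibitem{Volterra} V. Volterra, Sur l'\'equilibre des corps \'elastiques multiplement connexes, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 24} (1907), 401--517.

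\end{thebibliography}

\end{document}
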